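# Frobenius pushforwards of line bundles on wonderful compactifications via one fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Krylov decomposed the Frobenius pushforward of a line bundle on the wonderful compactification of an adjoint group into subbundles of explicit rank, identified the Steinberg block, and gave criteria and multiplicity bounds for line bundle summands. We give short proofs of their four main theorems. The starting point is one character identity: at a torus-fixed point, the fiber of the pushforward has the character of $\bigoplus_\nu\operatorname{End}(\Delta_\nu)$, with one baby Verma module $\Delta_\nu$ for each weight modulo $p$. This gives the ranks and the Steinberg block, and the Steinberg block gives the line bundle summands. The multiplicity bound, previously proved for $\mathsf{PSL}_n$, is obtained in all types.

## 1. Introduction

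Fix an algebraically closed field $\mathbb F$ of characteristic $p>0$ and a semisimple adjoint group $G$ over $\mathbb F$. Line bundles $\mathcal O_X(\lambda)$ on its wonderful compactification $X$ are indexed by the weight lattice $\Lambda$. Their pushforwards under the Frobenius morphism $\mathsf{Fr}$ are vector bundles of rank $p^{\dim G}$, and one would like to know their direct summands.

On a smooth toric variety, such pushforwards are sums of line bundles with explicit multiplicities [Tho, Bøg, Ach]. On a flag variety, the pushforward of the line bundle of weight $(p-1)\rho$ is trivial [And, Hab], and the line bundles that occur as summands were recently classified in [Rąc]. The results for $X$ are due to Cai and Krylov [CK]. We know of no proofs other than theirs; numbering and comparisons refer to the September 2022 arXiv version.

Their theorems rest on separate arguments. The ranks are computed at $1\in G$, using the symmetric algebra structure of the restricted enveloping algebra and Humphreys' formula for its projective indecomposable modules. The Steinberg block is identified through graded modules on the Vinberg monoid. Line bundle summands come from a previously known Frobenius splitting of $X$, and their multiplicities for $\mathsf{PSL}_n$ are bounded by expanding products of minors.

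We use none of these tools. Instead of $1\in G$ we take a point of the closed orbit. A maximal torus of $G\times G$ fixes this point, so the composition factors of the fiber can be read off from its character. That character is a product of geometric series.

### 1.1. Main results

We assume that $p$ does not divide the index in $\Lambda$ of the root lattice $\mathcal R$. This follows from the hypothesis of [CK] that $p$ does not divide the Coxeter number of any simple factor.

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, $\omega_1,\dots,\omega_\ell$ the fundamental weights, and $\rho=\sum\omega_i$. Write $\lambda\ge\mu$ if $\lambda-\mu$ is a nonnegative integer combination of the $\alpha_i$. Write $\lambda\succeq\mu$ if it is such a combination of the $\alpha_i$ and the $\omega_i$. The canonical class of $X$ is $K_X=-2\rho-\sum\alpha_i$.

**Theorem A.** *If $\mathcal O_X(\mu)$ is a direct summand of $\mathsf{Fr}_*\mathcal O_X(\lambda)$, then*
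$$(1-p)K_X\succeq\lambda-p\mu\succeq0.$$
*It is a direct summand whenever $\lambda-p\mu=\sum_i(a_i\omega_i+b_i\alpha_i)$ with integers $0\le a_i\le2(p-1)$ and $0\le b_i\le p-1$.*

The factor $1-p$ is missing in the introduction of [CK], but appears in their Corollary 3.5.1. Theorem A is proved in §4.3.

Let $\widetilde K_X=\sum_i(\mathbf X_i+\mathbf D_i+\widetilde{\mathbf D}_i)$ be the sum of the boundary, Schubert and opposite Schubert divisors (§2.4). Let $S(\nu)$ count the divisors $D$ of class $\nu$ with $0\le D\le(p-1)\widetilde K_X$.

**Theorem B.** *The multiplicity of $\mathcal O_X(\mu)$ as a direct summand of $\mathsf{Fr}_*\mathcal O_X(\lambda)$ is at least $S(\lambda-p\mu)$.*

Cai and Krylov prove this for $\mathsf{PSL}_n$ and pose the general case as their Conjecture 3.21. Theorem B is proved in §4.2.

Let $\Lambda_p$ be the set of restricted weights, $L_\lambda$ the simple modules and $\Delta_\lambda$ the baby Verma modules (§2.3). Write $\mu\sim\lambda$ if the two weights lie in one orbit of the dot action of the Weyl group $W$ on $\Lambda/p\Lambda$. Let $a_\lambda$ be the size of the orbit of $\lambda$, and let $d_\lambda=[\Delta_\lambda:L_\lambda]$ be the composition multiplicity over the Frobenius kernel $G_1$.

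**Theorem C.** *For every line bundle $\mathcal L$ on $X$ there is a decomposition into vector subbundles*
$$\mathsf{Fr}_*\mathcal L=\bigoplus_{\substack{\mu,\lambda\in\Lambda_p\\ \mu\sim\lambda}}\ \bigoplus_{\substack{1\le i\le\dim L_\mu\\1\le j\le\dim L_\lambda}}\mathcal F^{i,j}_{\mu,\lambda},\qquad \operatorname{rk}\mathcal F^{i,j}_{\mu,\lambda}=a_\lambda d_\lambda d_\mu .$$
*All these ranks are at most $|W|(\max_\lambda d_\lambda)^2$, a number independent of $p$ for $p\gg0$.*

Theorem C is proved in §3.2. The eventual constancy of $\max_\lambda d_\lambda$ is a known fact that does not involve $X$. As in [CK], it is quoted from [AJS], and nothing else depends on it.

Let $\mathbf{St}=L_{(p-1)\rho}$ be the Steinberg module and $\pi$ the projection onto its block.

**Theorem D.** *For $\lambda\in\Lambda$, the set $\{\gamma\in\Lambda:\lambda-p\gamma\ge(p-1)\rho\}$ has a unique $\succeq$-maximal element $\mu$, and*
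$$\pi\,\mathsf{Fr}_*\mathcal O_X(\lambda)\cong\mathbf{St}\otimes\mathbf{St}\otimes\mathcal O_X(\mu)$$
*as $(\mathcal O_X,G_1\times G_1)$-modules. Each summand $\mathcal F^{i,j}_{(p-1)\rho,(p-1)\rho}$ of $\mathsf{Fr}_*\mathcal O_X(\lambda)$ is isomorphic to $\mathcal O_X(\mu)$. No other summand in Theorem C has rank one.*

Theorem D is proved in §3.3.

### 1.2. Structure of the paper

Section 2 states the standard facts that we use. In §3 we compute the fiber at the fixed point and deduce Theorems C and D. In §4 we obtain a Frobenius splitting from Theorem D and deduce Theorems B and A.

### 1.3. Acknowledgement of earlier work

The definition of the bundles $\mathcal F^{i,j}_{\mu,\lambda}$ by idempotents is that of Cai and Krylov, and parallels [Bøg]. The duality argument for the necessary condition in Theorem A is also theirs. They list the torus weights at the fixed points in [CK, Theorem 6.4], for a separate computation in $K$-theory. Our contribution is to group these weights into baby Verma characters and derive the main theorems from that identity.

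Lemma 2.1 is due to Humphreys [Hum], and we include the standard proof by characters. The splitting in Proposition 4.1 is the one in [BK, Theorem 6.1.12], and our derivation is modeled on the use of the Steinberg module for flag varieties [BK, §2.3]. The vanishing in §4.2 comes from the usual argument that a splitting is compatible with a divisor; see [BK, §1.4] and [HT, §3].

## 2. Preliminaries

### 2.1. Setup

Let $\widetilde G$ be the simply connected cover of $G$, with Lie algebra $\mathfrak g$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ of $G$, and mark preimages in $\widetilde G$ by tildes. The roots of $B$ form the positive system $\Phi^+$. The relation $\succeq$ is a partial order, since the sum of the positive coroots is positive on every $\alpha_i$ and $\omega_i$. Put
$$\Lambda_p=\Big\{\sum c_i\omega_i:0\le c_i<p\Big\},\qquad\mathcal R_p=\Big\{\sum b_i\alpha_i:0\le b_i<p\Big\},$$
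with integer coefficients. Our assumption on $p$ says that the $\alpha_i$ form a basis of $\Lambda/p\Lambda$. Equivalently,
$$\mathcal R_p\longrightarrow\Lambda/p\Lambda\quad\text{is a bijection.}\tag{1}$$
It also implies that $G$ and $\widetilde G$ have the same Frobenius kernel $G_1$.

Set $H=\widetilde G\times\widetilde G$ and $H_1=G_1\times G_1$. Since $H$ is semisimple and simply connected, every line bundle on an irreducible normal $H$-variety has exactly one $H$-equivariant structure [Dol, Chapter 7]. In particular, isomorphisms of such line bundles are automatically equivariant.

### 2.2. Frobenius morphism

Let $X'$ be the space $X$ with the sheaf of $\mathbb F$-algebras $\mathcal O_{X'}=\{f^p:f\in\mathcal O_X\}$. The map $f\mapsto f^p$ identifies $X'$ with $X$ as a scheme, and we regard $X'$ as the target of $\mathsf{Fr}$. Then $\mathsf{Fr}_*\mathcal L$ is $\mathcal L$ viewed as an $\mathcal O_{X'}$-module. The line bundle $\mathcal O_X(\mu)$ on the target becomes the sheaf $\mathcal O_{X'}(\mu)\subset\mathcal O_X(p\mu)$ of $p$th powers of its sections. The projection formula reads
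$$\mathsf{Fr}_*\mathcal O_X(\lambda)\cong\mathcal O_{X'}(\mu)\otimes\mathsf{Fr}_*\mathcal O_X(\lambda-p\mu).\tag{2}$$

The vector bundle $\mathsf{Fr}_*\mathcal L$ is $H$-equivariant. The subgroup $H_1$ acts trivially on $X'$, so it acts $\mathcal O_{X'}$-linearly on $\mathsf{Fr}_*\mathcal L$.

Since $X$ is smooth, the $\mathcal O_X$-module $\mathcal Hom_{\mathcal O_{X'}}(\mathcal O_X,\mathcal O_{X'})$ is isomorphic to $\omega_X^{1-p}$ [BK, §1.3]. Evaluation at $1$ gives the trace $\tau:\mathsf{Fr}_*\omega_X^{1-p}\to\mathcal O_{X'}$, and there is an $H$-equivariant isomorphism
$$\Gamma\big(X,\mathcal O_X((1-p)K_X-\nu)\big)\xrightarrow{\ \sim\ }\operatorname{Hom}\big(\mathsf{Fr}_*\mathcal O_X(\nu),\mathcal O_{X'}\big),\qquad t\mapsto\big(s\mapsto\tau(st)\big).\tag{3}$$

### 2.3. Representations of $G_1$

A $G_1$-module is a module over the restricted enveloping algebra $\mathcal U_0(\mathfrak g)$. For a weight $\chi$, put
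$$q(\chi)=1+e^\chi+\dots+e^{(p-1)\chi}.$$
For $\nu\in\Lambda$, the baby Verma module $\Delta_\nu=\mathcal U_0(\mathfrak g)\otimes_{\mathcal U_0(\mathfrak b)}\mathbb F_\nu$ is a $G_1\widetilde T$-module, and $\Delta_{\nu+p\gamma}=\Delta_\nu\otimes\mathbb F_{p\gamma}$. The Poincaré–Birkhoff–Witt theorem gives
$$\operatorname{ch}\Delta_\nu=e^\nu\prod_{\alpha\in\Phi^+}q(-\alpha).\tag{4}$$

We use three textbook facts, valid for all $p$.

* **(R1)** The simple $\widetilde G$-modules $L_\lambda$ with $\lambda\in\Lambda_p$ restrict to a complete list of the simple $G_1$-modules. The simple $G_1\widetilde T$-modules are the $L_\lambda\otimes\mathbb F_{p\gamma}$ with $\lambda\in\Lambda_p$ and $\gamma\in\Lambda$ [Jan, II.3.15, II.9.6]. Their highest weights are distinct, so the character of a finite-dimensional $G_1\widetilde T$-module determines its composition factors. The same holds with $H$ in place of $\widetilde G$.
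* **(R2)** The module $\mathbf{St}$ is self-dual, restricts to $\Delta_{(p-1)\rho}$, and is projective and injective over $G_1$ [Jan, II.3.18, II.10.2]. Hence $\operatorname{End}(\mathbf{St})$ is a direct factor of the algebra $\mathcal U_0(\mathfrak g)$. Its identity element is $\pi$.
* **(R3)** (Linkage.) If $[\Delta_\nu:L_\mu]\ne0$, then $\nu\sim\mu$ [Jan, II.9.15].

**Lemma 2.1.** *For $\nu\in\Lambda$ and $\mu\in\Lambda_p$, the multiplicity $[\Delta_\nu:L_\mu]$ over $G_1$ is $d_\mu$ if $\nu\sim\mu$, and $0$ otherwise.*

*Proof.* Expand $\operatorname{ch}\Delta_\nu$ in the simple characters of (R1). Then $[\Delta_\nu:L_\mu]$ is the sum over $\gamma$ of the coefficients of $e^{p\gamma}\operatorname{ch}L_\mu$. This sum does not change when the character is multiplied by some $e^{p\gamma'}$. It also does not change when $w\in W$ is applied, because $\operatorname{ch}L_\mu$ is $W$-invariant.

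By (4), $\operatorname{ch}\Delta_\nu=e^{\nu+\rho-p\rho}\operatorname{ch}\mathbf{St}$. Therefore
$$w(\operatorname{ch}\Delta_\nu)=e^{p(\rho-w\rho)}\operatorname{ch}\Delta_{w\cdot\nu},\qquad\text{where } w\cdot\nu=w(\nu+\rho)-\rho .$$
So $[\Delta_\nu:L_\mu]$ is the same for all $\nu\sim\mu$. It vanishes for other $\nu$ by (R3). ∎

### 2.4. The wonderful compactification

We recall the basic structure of the smooth projective $H$-variety $X$ from [BK, §6.1]. Conventions for labeling line bundles differ by $-w_0$, where $w_0\in W$ is the longest element. This does not affect Theorems A–D.

**(X1) The open cell.** Embed $T$ in $\mathbb A^\ell$ by the simple roots. The map $(u,t,v)\mapsto utv^{-1}$ extends to an open embedding $U\times\mathbb A^\ell\times U^-\to X$. The point $z=(1,0,1)$ is fixed by $\widetilde T\times\widetilde T$. The natural coordinate functions on the three factors vanish at $z$ and have weights
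$$(-\alpha,0),\qquad(-\alpha_i,\alpha_i),\qquad(0,\alpha)\qquad(\alpha\in\Phi^+,\ 1\le i\le\ell).$$

**(X2) Line bundles.** We have $\operatorname{Pic}X\cong\Lambda$, and the fiber of $\mathcal O_X(\lambda)$ at $z$ has weight $(\lambda,-\lambda)$. Consequently, the fiber of $\mathcal O_{X'}(\lambda)$ at $z$ has weight $(p\lambda,-p\lambda)$.

**(X3) Divisors.** The complement of the open $B\times B$-orbit $Bw_0B$ consists of the boundary divisors $\mathbf X_i$, of class $\alpha_i$, and the Schubert divisors $\mathbf D_i=\overline{Bs_iw_0B}$, of class $\omega_i$. Here $s_i$ is the $i$th simple reflection. The canonical section of $\mathbf X_i$ is $H$-invariant. That of $\sum\mathbf D_i$ is a $\widetilde B\times\widetilde B$-eigenvector of weight $(\rho,\rho)$.

Put $\widetilde{\mathbf D}_i=(w_0,w_0)\mathbf D_i$, again of class $\omega_i$. The canonical section of $\sum\widetilde{\mathbf D}_i$ is then a $\widetilde B^-\times\widetilde B^-$-eigenvector of weight $-(\rho,\rho)$. The $3\ell$ prime divisors $\mathbf X_i,\mathbf D_i,\widetilde{\mathbf D}_i$ are distinct, since a divisor stable under both Borel subgroups is $H$-stable and cannot meet $G$.

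## 3. Vector subbundles via the fixed point

### 3.1. The fiber at $z$

The group $H_1(\widetilde T\times\widetilde T)$ fixes $z\in X'$, so it acts on the fiber of $\mathsf{Fr}_*\mathcal L$ at $z$. It also acts on $\operatorname{End}(\Delta_\nu)=\Delta_\nu\boxtimes\Delta_\nu^*$, the space of all linear endomorphisms of $\Delta_\nu$.

**Proposition 3.1.** *As a module over $H_1(\widetilde T\times\widetilde T)$, the fiber of $\mathsf{Fr}_*\mathcal O_X(\lambda)$ at $z$ has the same composition factors, with multiplicities, as*
$$\bigoplus_{\beta\in\mathcal R_p}\operatorname{End}(\Delta_{\lambda-\beta}).$$

*Proof.* The fiber is the stalk of $\mathcal O_X(\lambda)$ at $z$ modulo the $p$th powers of the coordinates in (X1). Counting monomials with all exponents less than $p$, and using (X2), we find that its character is
$$e^{(\lambda,-\lambda)}\ \prod_{i=1}^\ell q(-\alpha_i,\alpha_i)\ \prod_{\alpha\in\Phi^+}q(-\alpha,0)\,q(0,\alpha).$$
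The first product equals $\sum_{\beta\in\mathcal R_p}e^{(-\beta,\beta)}$. By (4), the term indexed by $\beta$ contributes exactly $\operatorname{ch}(\Delta_{\lambda-\beta}\boxtimes\Delta_{\lambda-\beta}^*)$. Now apply (R1). ∎

### 3.2. Computation of ranks

Lift the diagonal matrix units of $\mathcal U_0(\mathfrak g)/\mathrm{rad}=\prod_{\lambda\in\Lambda_p}\operatorname{End}(L_\lambda)$ to orthogonal idempotents $e^j_\lambda\in\mathcal U_0(\mathfrak g)$ with sum $1$, where $1\le j\le\dim L_\lambda$. The idempotent $e^j_\lambda$ has rank one on $L_\lambda$ and kills the other simple modules. Hence its rank on any finite-dimensional module $V$ is $[V:L_\lambda]$.

We regard $H_1$-modules as $\mathcal U_0(\mathfrak g)$-bimodules, with the second factor acting on the right through the antipode. On $\operatorname{End}(\Delta_\nu)$ this is the bimodule structure given by composition.

*Proof of Theorem C.* For $\mu,\lambda\in\Lambda_p$, set
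$$\mathcal F^{i,j}_{\mu,\lambda}=e^i_\mu(\mathsf{Fr}_*\mathcal L)e^j_\lambda .$$
The bundle $\mathsf{Fr}_*\mathcal L$ is the direct sum of these $\mathcal O_{X'}$-submodules. So they are vector subbundles, and their ranks can be computed at $z$.

The functor $V\mapsto e^i_\mu Ve^j_\lambda$ is exact, so we may replace the fiber by the module in Proposition 3.1. By (1), the highest weights of the baby Verma modules appearing there represent each class of $\Lambda/p\Lambda$ exactly once. Thus
$$\operatorname{rk}\mathcal F^{i,j}_{\mu,\lambda}=\sum_{\nu\in\Lambda/p\Lambda}\dim e^i_\mu\operatorname{End}(\Delta_\nu)e^j_\lambda=\sum_{\nu\in\Lambda/p\Lambda}[\Delta_\nu:L_\mu]\,[\Delta_\nu:L_\lambda].$$
By Lemma 2.1, this sum is zero unless $\mu\sim\lambda$. In that case it has $a_\lambda$ nonzero terms, each equal to $d_\mu d_\lambda$.

The bound on the ranks follows from $a_\lambda\le|W|$. For the final clause we quote the following. For a fixed root system and $p\gg0$, the number $d_\lambda$ depends only on which of the finitely many restricted alcoves contains $\lambda$ in its upper closure [Jan, II.9.22], and the number attached to each alcove is independent of $p$ [AJS]. ∎

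**Remark 3.2.** Cai and Krylov note that Theorem C holds on any smooth irreducible $H$-variety containing $G$ as an open orbit. This also follows from our proof. The ranks can be computed on $G$, and every line bundle on $G$ extends to $X$, equivariantly by §2.1.

### 3.3. The Steinberg block

Put $\mathbb S=\mathbf{St}\boxtimes\mathbf{St}\cong\operatorname{End}(\mathbf{St})$. We show that the isomorphism in Theorem D is even $H$-equivariant.

*Proof of Theorem D.* By (1), there is a unique expression
$$\lambda=(p-1)\rho+\beta+p\mu,\qquad\beta\in\mathcal R_p,\quad\mu\in\Lambda.\tag{5}$$
Clearly $\lambda-p\mu\ge(p-1)\rho$. Suppose that $\lambda-p\gamma=(p-1)\rho+\sum c_i\alpha_i$ with integers $c_i\ge0$. Uniqueness in (5) gives $\mu=\gamma+\sum\lfloor c_i/p\rfloor\alpha_i\succeq\gamma$. So $\mu$ is the greatest element, and hence the only maximal element, of the set in the theorem.

The class of $(p-1)\rho\equiv-\rho$ is fixed by the dot action, and $\Delta_{(p-1)\rho}$ is simple. So $a_{(p-1)\rho}=d_{(p-1)\rho}=1$. Since $\pi=\sum_ie^i_{(p-1)\rho}$, Theorem C shows that $\mathcal E=\pi\,\mathsf{Fr}_*\mathcal O_X(\lambda)$ is the sum of the line bundles $\mathcal F^{i,j}_{(p-1)\rho,(p-1)\rho}$.

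In particular $\pi$ acts as the identity on $\mathcal E$ from both sides. By (R2), $H_1$ acts on $\mathcal E$ through the matrix algebra $\operatorname{End}(\mathbb S)$. Evaluation is therefore an isomorphism
$$\mathbb S\otimes\mathcal M\xrightarrow{\ \sim\ }\mathcal E,\qquad\mathcal M=\mathcal Hom_{H_1}\big(\mathbb S,\mathsf{Fr}_*\mathcal O_X(\lambda)\big),$$
and each $\mathcal F^{i,j}_{(p-1)\rho,(p-1)\rho}$ is isomorphic to $\mathcal M$. Both $\mathcal M$ and the evaluation map are $H$-equivariant, because $\mathbb S$ is an $H$-module and $H_1$ is normal in $H$.

Write $\mathcal M\cong\mathcal O_{X'}(\gamma)$; this isomorphism is equivariant by §2.1. By (X2), the only composition factor of the fiber of $\mathsf{Fr}_*\mathcal O_X(\lambda)$ at $z$ that is not killed by $\pi$ is $\mathbb S\otimes\mathbb F_{(p\gamma,-p\gamma)}$. By Proposition 3.1 and (5),
$$\operatorname{End}(\Delta_{(p-1)\rho+p\mu})=\mathbb S\otimes\mathbb F_{(p\mu,-p\mu)}$$
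is such a factor. Hence $\gamma=\mu$.

Finally, suppose that some $\mathcal F^{i,j}_{\eta,\nu}$ has rank one. Then $a_\nu=1$, so
$$\nu-s_k\cdot\nu=\langle\nu+\rho,\alpha_k^\vee\rangle\alpha_k\in p\Lambda\qquad\text{for all }k.$$
By (1), $p$ divides every $\langle\nu+\rho,\alpha_k^\vee\rangle$. As $\nu\in\Lambda_p$ and $\eta\sim\nu$, we get $\eta=\nu=(p-1)\rho$. ∎

**Example 3.3.** For $G=\mathsf{PSL}_3$ we have $\rho=\alpha_1+\alpha_2\in\mathcal R_p$. With $\lambda=0$, equation (5) reads $0=(p-1)\rho+\rho-p\rho$. So the Steinberg block of $\mathsf{Fr}_*\mathcal O_X$ is $\mathbb S\otimes\mathcal O_X(-\rho)$, in agreement with [CK].

## 4. Line bundles as direct summands

### 4.1. A Frobenius splitting from the Steinberg block

**Proposition 4.1.** *There is a section $\sigma$ of $\omega_X^{1-p}$ with $\tau(\sigma)=1$ and $\operatorname{div}\sigma=(p-1)\widetilde K_X$.*

*Proof.* The connected group $H$ fixes the central idempotent $\pi$. So by §3.3, $\mathbb S\otimes\mathcal O_{X'}$ is an $H$-equivariant direct summand of $\mathsf{Fr}_*\mathcal O_X((p-1)\rho)$. Choose a highest weight vector $v\in\mathbb S$ and a lowest weight vector $v^*\in\mathbb S^*$ with $v^*(v)=1$.

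The vector $v$ gives a section $s$ of $\mathcal O_X((p-1)\rho)$. By (3), the map $v^*\circ\pi$ gives a section $t$ of $\mathcal O_X((p-1)(\rho+\sum\alpha_i))$, and $\tau(st)=1$. By equivariance, $s$ is a $\widetilde B\times\widetilde B$-eigenvector of weight $(p-1)(\rho,\rho)$, and $t$ is a $\widetilde B^-\times\widetilde B^-$-eigenvector of the opposite weight.

Each of these Borel subgroups has a dense orbit in $X$, so an eigensection of a given line bundle is determined up to a scalar by its weight. Comparing with the canonical sections in §2.4, we get
$$\operatorname{div}s=(p-1)\sum\mathbf D_i,\qquad\operatorname{div}t=(p-1)\sum(\widetilde{\mathbf D}_i+\mathbf X_i).$$
Take $\sigma=st$. ∎

### 4.2. Multiplicities

*Proof of Theorem B.* Put $\nu=\lambda-p\mu$. For each divisor $D$ counted by $S(\nu)$, choose a section $s_D$ of $\mathcal O_X(\nu)$ with divisor $D$. Then $t_D=\sigma/s_D$ is a regular section of $\mathcal O_X((1-p)K_X-\nu)$. By (3), these sections define maps
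$$\mathcal O_{X'}^{\oplus S(\nu)}\xrightarrow{\ (s_D)\ }\mathsf{Fr}_*\mathcal O_X(\nu)\xrightarrow{\ (t_D)\ }\mathcal O_{X'}^{\oplus S(\nu)}.$$
By (2), it suffices to show that the composite is the identity. Its entries $\tau(s_Dt_{D'})$ are global functions, hence constants. The diagonal entries equal $\tau(\sigma)=1$.

Let $D\ne D'$. The rational function $s_D/s_{D'}$ is nonconstant, so it vanishes along some prime divisor $E$. This $E$ is a component of $D$, and hence of $\widetilde K_X$. Thus $s_Dt_{D'}=\sigma\cdot s_D/s_{D'}$ vanishes along $E$ to order at least $(p-1)+1=p$.

Locally, write $s_Dt_{D'}=f^pu$, where $f$ is an equation of $E$ and $u$ is regular. The constant $\tau(s_Dt_{D'})=f^p\tau(u)$ vanishes on $E$, so it is zero. ∎

**Remark 4.2.** Conjecture 3.22 of [CK] asks whether this bound is always an equality. It is not. A divisor counted by $S(\nu)$ is determined by its coefficients along the $\mathbf X_i$ and $\mathbf D_i$, so $S(\nu)\le p^{2\ell}$. By Theorem D, $\mathcal O_X$ occurs in $\mathsf{Fr}_*\mathcal O_X((p-1)\rho)$ at least $p^{2|\Phi^+|}$ times. This exceeds $p^{2\ell}$ as soon as $G$ has a simple factor of rank at least two.

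### 4.3. The necessary and the sufficient condition

*Proof of Theorem A.* Again put $\nu=\lambda-p\mu$. If $\mathcal O_X(\mu)$ is a summand, then (2) and (3) show that $\mathcal O_X(\nu)$ and $\mathcal O_X((1-p)K_X-\nu)$ both have nonzero sections. By the Lie–Kolchin theorem, a line bundle with a nonzero section has a $\widetilde B\times\widetilde B$-eigensection. By (X3), the divisor of that eigensection is a nonnegative combination of the $\mathbf X_i$ and $\mathbf D_i$, so its class is $\succeq0$. Hence $(1-p)K_X\succeq\nu\succeq0$.

Now suppose that $\nu=\sum(a_i\omega_i+b_i\alpha_i)$ with $a_i,b_i$ in the stated ranges. Write $a_i=c_i+\tilde c_i$ with $0\le c_i,\tilde c_i\le p-1$. The divisor $\sum(c_i\mathbf D_i+\tilde c_i\widetilde{\mathbf D}_i+b_i\mathbf X_i)$ shows that $S(\nu)\ge1$, and Theorem B applies. ∎
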